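# Electric fluxes for NR CFT₃ duals in M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Schrödinger solutions of $d=11$ supergravity with electric flux on every supersymmetric warped $AdS_5\times M_6$ background with compact $M_6$. Each R-neutral scalar eigenfunction on $M_6$ with eigenvalue $\mu>0$ gives a closed-form solution with $z=\sqrt{\mu+4}$ and four supersymmetries. Every such background also has an explicit $z=2$ vector mode, and we find exactly when it extends to a full solution. For the base $S^2\times S^2$ this gives a smooth $z=2$ solution with $g_{++}<0$, in the setting where electric flux had been reported to be impossible. If the null circle may be fibred, every class in $H^2(M_6)$ for this base gives a $z=2$ solution with six supersymmetries.

## 1 Introduction

The AdS/CFT correspondence describes strongly coupled relativistic theories, but many scale invariant systems in the laboratory are Galilean. Their time and space coordinates scale as $x^+\to\ell^z x^+$, $\mathbf x\to\ell\,\mathbf x$, and for $z=2$ the symmetry can extend to the Schrödinger group. Metrics with these isometries were proposed in [1] and embedded in type IIB in [2]. Large families based on Sasaki–Einstein spaces followed [3, 4], and [3] showed that they can be unstable when $g_{++}$ changes sign.

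Less is known for the warped $AdS_5\times M_6$ solutions of M-theory classified in [5]. Ó Colgáin and Yavartanoo [6] studied $z=2$ deformations of the $S^2$ bundles over $S^2\times S^2$ and $S^2\times T^2$. For $S^2\times S^2$, with the parameter $c$ of [5] set to zero, they reported from series expansions and numerical work that symmetric solutions have no electric flux. Ooguri and Park [7] obtained electric flux by fibring $x^-$ over a Kähler–Einstein base. Jeong et al. [8] added one parameter to that solution for two spheres of equal size. Kraus and Perlmutter [9] argued that any Kaluza–Klein vector seeds a Schrödinger solution, provided an inhomogeneous Laplace equation can be solved. To use this on a warped background one must still find the vector modes and settle that proviso.

In this note we start from a general $M_6$, which need not be complex. We obtain three results.

1. Every such background has an infinite tower of closed-form solutions with electric flux, four supersymmetries and $g_{++}\le0$.
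2. Every such background has a $z=2$ vector mode built from spinor bilinears. It extends to a Schrödinger solution if and only if $y^2$ is orthogonal to the scalar eigenfunctions of eigenvalue 12, where $y$ is the canonical coordinate of [5]. For base $S^2\times S^2$ or $KE_4$ this means $c=0$. The resulting elementary solution lies inside the ansatz of [6], so the no-go statement made there is false.
3. For these bases, with any radii and any $c$, every integral class in $H^2(M_6)$ is the class of the $x^-$ circle in a $z=2$ solution with six supersymmetries. The solutions of [7, 8] are special cases.

Two ingredients have precedents. Our ansatz follows those of Donos and Gauntlett [4] on Calabi–Yau cones. The function $y$ appeared in $g_{++}$ in [6, 7], and was shown in [10] to be a dimension-six graviton mode on every $M_6$. For M5-branes on Riemann surfaces its multiplet is known to have a dimension-five primary [10, 11], which is the natural interpretation of our $z=2$ mode.

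Section 2 sets up the background and the equations. Section 3 gives the supersymmetric solutions and section 4 the $z=2$ mode. Section 5 treats $S^2\times S^2$, and section 6 concludes. The appendices derive the field equations and the Killing spinors.

## 2 Preliminaries

We use the following results of [5], section 2, with unit $AdS$ radius. The background is

$$ds^2=e^{2\lambda}\Big[r^2(-2dx^+dx^-+d\mathbf x^2)+\frac{dr^2}{r^2}+ds^2(M_6)\Big],$$

with a closed four-form $G_0$ on $M_6$. We take $M_6$ smooth, compact and without boundary. It has a local $SU(2)$ structure, with two-form $J_4$ and unit one-forms $K^1,K^2$, and an angle $\zeta$. Define

$$v=e^{3\lambda},\quad y=\tfrac12v\sin\zeta,\quad k=\cos\zeta\,K^2,\quad Y=J_4-\sin\zeta\,K^1\wedge K^2,\quad N=v*_6G_0 .$$

The bilinears $y,k,Y$ are globally smooth, and $k$ is dual to the R-symmetry Killing vector $\xi$. They satisfy

$$dy=v\cos\zeta\,K^1,\qquad d(v^2k)=N+4v^2Y,\qquad dN=0. \tag{1}$$

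The scalar operator we need is $Lu=-v^{-3}\nabla^m(v^3\nabla_mu)$. It is self-adjoint for the measure $v^3\mathrm{vol}_6$.

The same background can be written as $e^{2A}ds^2(\mathbb R^{1,3})+ds^2(X_7)$, with $e^A=re^\lambda$. Put $\rho=\log r$. Then $X_7$ has an $SU(3)$ structure $(K,J,\Omega)$ with

$$K=e^{-2A}dt,\qquad t=r^2y,\qquad J=e^{2\lambda}(Y+d\rho\wedge k),$$

and orientation $\mathrm{vol}_7=\frac16K\wedge J^3=-e^{7\lambda}d\rho\wedge\mathrm{vol}_6$. In terms of $\mathcal J=e^{4A}J$ and $\Psi=\frac12e^{2A}J^2$, supersymmetry requires [5]

$$d(e^{3A}\Omega)=0,\qquad d\mathcal J=e^{4A}*G_0,\qquad d\Psi=-G_0\wedge dt. \tag{2}$$

A star without subscript refers to $X_7$.

By the first equation, the slices of constant $t$ have complex coordinates in which $e^{3A}\Omega=dz^1\wedge dz^2\wedge dz^3$, as in [12]. So the complex structure and $\mathrm{vol}_0=\frac16e^{6A}J^3$ are independent of $t$. We write $d=d_6+dt\wedge\partial_t$, and denote $t$-derivatives by a subscript.

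For a one-form $\alpha$ let $\alpha^c=i_\alpha J$, and for a function let $d^cH=(dH)^c$. For a $(1,1)$-form $\sigma$ let $\Lambda\sigma=\langle\sigma,J\rangle$. If $\alpha$ and $\sigma$ lie along the slices, then

$$\begin{gathered}*\alpha=\tfrac12\alpha^c\wedge J^2\wedge K,\qquad *(K\wedge\alpha^c)=-\tfrac12\alpha\wedge J^2,\qquad *(\alpha\wedge J)=\alpha^c\wedge J\wedge K,\\ *(K\wedge\sigma)=\tfrac12(\Lambda\sigma)J^2-\sigma\wedge J,\qquad *\sigma=\big(\tfrac12(\Lambda\sigma)J^2-\sigma\wedge J\big)\wedge K .\end{gathered}\tag{3}$$

The conditions $d_6\Psi=0$ and $\partial_t\mathrm{vol}_0=0$ fix the traces of $d_6J$ and $\partial_tJ$. This gives

$$*G_0=3\,d_6A\wedge J+2A_t\,dt\wedge J+T_3+dt\wedge T_2, \tag{4}$$

where $T_3$ and $T_2$ are primitive, of types $(2,1)+(1,2)$ and $(1,1)$. Taking the inner product with $\alpha\wedge J$ for an arbitrary one-form $\alpha$, we find

$$J\wedge G_0=6*dA. \tag{5}$$

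### The deformation

Let $\mathcal A$ be a one-form, $B$ a two-form, and $\Phi,h$ functions on $X_7$. Consider

$$\begin{aligned}ds^2&=e^{2A}\big[-2dx^+dx^-+2\mathcal A\,dx^+-h(dx^+)^2+d\mathbf x^2\big]+ds^2(X_7),\\ G&=G_0+dx^+\wedge\big(dB+d\Phi\wedge dx^1\wedge dx^2\big).\end{aligned}\tag{6}$$

Put $F=d\mathcal A$ and $W=dB$. Appendix A shows that the full field equations are

$$d(e^{6A}*F)=W\wedge d\mathcal J,\tag{7}$$

$$d(e^{2A}*W)=d\Phi\wedge G_0-F\wedge d\mathcal J,\tag{8}$$

$$d(e^{-2A}*d\Phi)=W\wedge G_0,\tag{9}$$

$$d(e^{4A}*dh)=e^{2A}W\wedge*W+e^{-2A}d\Phi\wedge*d\Phi-e^{6A}F\wedge*F.\tag{10}$$

The ansatz is Galilean invariant. It is scale invariant with exponent $z$ when

$$\mathcal A=r^{z-2}C,\qquad B=r^zb,\qquad \Phi=r^{z+2}\varphi,\qquad h=r^{2z-2}f,\tag{11}$$

with $C,b,\varphi,f$ defined on $M_6$. For $z=2$ it is also invariant under the special conformal transformation, which preserves $r^2dx^+$ and $r^4dx^+\wedge dx^1\wedge dx^2$ [6].

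For $z\ne-2$, set $m^2=z(z+2)$ and $\chi=(z+2)\varphi$. Using $d\mathcal J=-r^4d\rho\wedge N$, the components of (7)–(9) along $d\rho$ become

$$\begin{aligned}d(v^3*_6dC)-(m^2-8)\,v^3*_6C&=db\wedge N,\\ d(v*_6db)+m^2v*_6b&=-\chi\,G_0-dC\wedge N,\\ d(v*_6d\chi)+m^2v\chi\,\mathrm{vol}_6&=-m^2\,b\wedge G_0 .\end{aligned}\tag{12}$$

The remaining components are $(z-2)\,d(v^3*_6C)=0$ and the exterior derivative of the second line. Equation (10) becomes

$$\big(L-4(z^2-1)\big)f=S_z,\tag{13}$$

$$S_z=|dC|^2+(z-2)^2|C|^2-\frac1{v^2}\Big(|db|^2+z^2|b|^2+\chi^2+\frac{|d\chi|^2}{(z+2)^2}\Big).$$

Norms here use $ds^2(M_6)$, with a factor $1/p!$ for $p$-forms.

## 3 General $M_6$: supersymmetric solutions

Let $H$ be a function on $X_7$ with $d(e^{4A}*dH)=0$, and put $p=\partial_tH$. We claim that

$$\mathcal A=d^cH,\qquad B=p\,\mathcal J-dt\wedge d^cH,\qquad \Phi=e^{6A}p,\qquad h=e^{6A}p^2\tag{14}$$

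**is an exact solution, and that it preserves four supersymmetries.** We check the field equations here and construct the Killing spinors in appendix B.

Write $\sigma=d_6d^cH$, which is of type $(1,1)$. Then

$$F=\sigma+dt\wedge d^cp,\qquad W=dp\wedge\mathcal J+p\,d\mathcal J+dt\wedge\sigma .$$

From (3) we have $e^{4A}*dH=p\,\mathrm{vol}_0+d^cH\wedge\Psi\wedge dt$. The condition on $H$ is therefore

$$p_t\,\mathrm{vol}_0+\sigma\wedge\Psi=0,\qquad\text{that is,}\qquad\Lambda\sigma=-e^{4A}p_t.\tag{15}$$

Applying (3) term by term and using (15), we obtain

$$e^{2A}*W=\Phi\,G_0-F\wedge\mathcal J,\qquad e^{6A}*F=-\sigma\wedge\mathcal J\wedge dt-\tfrac12dp\wedge\mathcal J^2.\tag{16}$$

The exterior derivative of the first relation is (8). That of the second is $dt\wedge\sigma\wedge d\mathcal J+dp\wedge\mathcal J\wedge d\mathcal J$. This equals $W\wedge d\mathcal J$, which proves (7).

Next, (5) gives $e^{-2A}*d\Phi=e^{4A}*dp+p\,\mathcal J\wedge G_0$. The $t$-derivative of (15), together with (2), gives

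$$d(e^{4A}*dp)=dt\wedge(p_{tt}\mathrm{vol}_0+\sigma_t\wedge\Psi)=-dt\wedge\sigma\wedge\Psi_t=dt\wedge\sigma\wedge G_0 .$$

Adding $d(p\,\mathcal J\wedge G_0)$ produces $W\wedge G_0$, which proves (9).

Finally, wedge the two relations (16) with $W$ and $F$ respectively and subtract. The $\sigma^2$ terms cancel, leaving

$$e^{2A}W\wedge*W-e^{6A}F\wedge*F=\Phi\,W\wedge G_0-\tfrac12d(p\,F\wedge\mathcal J^2).$$

By (3) and (15), $\frac12F\wedge\mathcal J^2=-e^{10A}*dp$. Using (9), the right side of (10) is then

$$d\big(\Phi e^{-2A}*d\Phi+p\,e^{10A}*dp\big)=d\big(e^{4A}*d(p\Phi)\big).$$

Since $h=p\Phi$, this proves (10).

### The Schrödinger tower

In six-dimensional terms the condition on $H$ is $(\partial_\rho^2+4\partial_\rho-L)H=0$. So we take

$$H=r^\nu u,\qquad Lu=\mu u,\qquad \mu=\nu(\nu+4),\qquad \xi(u)=0 .$$

Then (14) has the form (11) with $z=\nu+2$. To remove the $d\rho$ component of $B$, we use the fact that $r^zd\rho\wedge\beta$ is gauge equivalent to $-r^zd\beta/z$. With $U=\langle dy,du\rangle+2\nu yu$, the result is

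$$\begin{gathered}C=i_{du}Y+\nu u\,k,\qquad \varphi=U,\qquad f=\frac{U^2}{v^2},\\ b=UY-dy\wedge C-\frac{d(Uk-2yC)}{\nu+2}.\end{gathered}\tag{17}$$

The root $\nu=-2+\sqrt{\mu+4}$ gives **a smooth solution with $z=\sqrt{\mu+4}$, four supersymmetries and $f\ge0$.**

The electric flux is non-zero when $\mu>0$. This is clear if $U\not\equiv0$. If $U\equiv0$, the identity $i_\xi C+2yU/v^2=\nu u$ shows that $C\ne0$. Then $F=\sigma$ is non-zero, and so is $W=dt\wedge\sigma$.

The operator $L$ is elliptic and commutes with $\xi$. The $\xi$-invariant functions form an infinite-dimensional space, since they include all polynomials in $y$. Hence every background gives an unbounded sequence of exponents $z$.

The simplest choice is $H=t=r^2y$, which obviously satisfies (15). This recovers $Ly=12y$ [10], and gives a $z=4$ solution with $C=0$, $b=-N/4$ and $\varphi=f=v^2$. It is the solution one expects from the three-torus twist of [13] along $x^-,x^1,x^2$.

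## 4 General $M_6$: $z=2$

The system (12) depends on $z$ only through $m^2$, so it is unchanged under $z\to-2-z$ at fixed $(C,b,\chi)$. Such pairs of exponents are familiar from massive vector models [2, 9].

We apply this reflection to (17) with the other root, $\nu=-2-\sqrt{\mu+4}$. The starting exponent is negative, so $d(v^3*_6C)=0$ holds as well. We obtain a second tower of solutions to (7)–(9), with

$$z=\sqrt{\mu+4}-2,\qquad\chi=(\nu+4)U,$$

and with $C,b$ as in (17). By the Fredholm alternative, (13) has a smooth solution exactly when $S_z$ is orthogonal to the kernel of $L-4(z^2-1)$.

Now take $u=y$ and $\nu=-6$, which gives $z=2$. From (1) we have $|dy|^2=v^2-4y^2$ and $i_{dy}Y=-2yk$. Therefore $U=v^2-16y^2$, and

$$C=-8yk,\qquad b=\tfrac14N+(2v^2-16y^2)Y+8y\,dy\wedge k,\qquad \varphi=8y^2-\tfrac12v^2.\tag{18}$$

These forms are globally smooth on every $M_6$. This deformation has $G\wedge G\neq0$, so it is not the original background in other coordinates.

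It remains to solve for $f$. The kernel of $L-12$ always contains $y$, so the obstruction has to be computed.

The two components of (5) are $Y\wedge G_0=-6v\,\mathrm{vol}_6$ and $v^2k\wedge G_0=v*_6d(v^2)$. They imply

$$\langle N,Y\rangle=-6v^2,\qquad\langle N,dy\wedge k\rangle=\langle dy,d(v^2)\rangle .$$

Differentiating the second component with (1), and using $Ly=12y$, we also find

$$L(v^2)=24v^2-\frac{|N|^2+|d(v^2)|^2}{v^2},\qquad L(y^2)=32y^2-2v^2.\tag{19}$$

Since $b-\frac14N=v^2[(2-4\sin^2\zeta)J_4+2\sin\zeta\,K^1\wedge K^2]$ and $\chi=32y^2-2v^2$, the norms are

$$\begin{aligned}|C|^2&=64y^2-256y^4/v^2,\\ |b|^2&=\tfrac1{16}|N|^2+2v^4-64y^2v^2+512y^4+4y\langle dy,d(v^2)\rangle,\\ |d\chi|^2&=4|d(v^2)|^2+4096y^2(v^2-4y^2)-256y\langle dy,d(v^2)\rangle .\end{aligned}$$

We need not compute $|dC|^2$ or $|db|^2$. Section 3 already solves (13) for the same $(C,b,\chi)$ at $z=-4$:

$$S_{-4}=(L-60)f_0,\qquad f_0=(v^2-16y^2)^2/v^2 .$$

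The difference of the two sources is

$$\begin{aligned}S_2-S_{-4}&=-36|C|^2+v^{-2}\big(12|b|^2+\tfrac3{16}|d\chi|^2\big)\\&=\big(42-\tfrac34L\big)v^2-2304y^2+12288\,y^4/v^2 .\end{aligned}$$

Hence $S_2=(L-12)(f_0-\frac34v^2)-15v^2-768y^2$. By (19), $v^2=10y^2-\frac12(L-12)y^2$, so

$$S_2=(L-12)\Big(\frac{256y^4}{v^2}+\frac{v^2}4-\frac{49}2y^2\Big)-918\,y^2 .$$

Equation (13) is therefore equivalent to

$$f=\frac{256y^4}{v^2}+\frac{v^2}{4}+\frac{51\gamma-49y^2}{2},\qquad (L-12)\gamma=-36y^2.\tag{20}$$

We conclude that **(18) extends to a smooth Schrödinger invariant solution if and only if**

$$\int_{M_6}y^2\,u\;v^3\mathrm{vol}_6=0\qquad\text{for all }u\text{ with }Lu=12u.\tag{21}$$

If (21) fails, an exact Galilean solution still exists. One adds to $h$ a multiple of $r^2u_*\log r$, where $u_*$ is the projection of $y^2$ on this eigenspace. This is the logarithmic running described in [9].

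## 5 $\mathcal B_4=S^2\times S^2$

The regular solutions of [5] with this base have

$$ds^2(M_6)=\sum_{i=1}^2\frac{a_i-y^2}{3v^2}ds^2(S^2_i)+\frac wQdy^2+\frac Q{9\Pi}D\psi^2 .$$

Here $D\psi=d\psi+P_1+P_2$ with $dP_i=\mathrm{vol}_i$. Writing $a=\frac12(a_1+a_2)$, the functions are

$$\Pi=(a_1-y^2)(a_2-y^2),\qquad w=a+\tfrac c2y+y^2,\qquad Q=\Pi-4y^2w,\qquad v^2=\Pi/w .$$

The coordinate $y$ runs between adjacent roots $y_1<0<y_2$ of $Q$, and $\Pi,w$ are positive on this interval. The solutions with a positively curved Kähler–Einstein base $KE_4$ follow by setting $a_1=a_2$ and replacing $\mathrm{vol}_1+\mathrm{vol}_2$ by the Ricci form.

We have

$$k=\frac{Q}{3\Pi}D\psi,\qquad 3v^2Y=\sum_i(a_i-y^2)\mathrm{vol}_i-2y\,dy\wedge D\psi,\qquad Q'=-12yw .$$

On functions of $y$, the measure is proportional to $w\,dy$ and $Lu=-(Qu')'/w$.

### Globally defined $C$

The mode (18) becomes

$$\begin{gathered}C=-\frac{8yQ}{3\Pi}D\psi,\qquad\varphi=8y^2-\frac\Pi{2w},\\ b=d\Big(\frac{Q}{12w}D\psi\Big)+2y\,dy\wedge D\psi+\frac{\Pi-16y^2w}{3\Pi}\sum_i(a_i-y^2)\mathrm{vol}_i .\end{gathered}\tag{22}$$

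It preserves $SU(2)\times SU(2)\times U(1)$ and lies within the ansatz of section 3 of [6].

Taking $u=y$ in (21) requires the vanishing of $\int y^3w\,dy=\frac16\int yQ\,dy$. Now $Q(y)-Q(-y)=-4cy^3$. For $c>0$ this implies $y_2<|y_1|$, and

$$\int_{y_1}^{y_2}yQ\,dy=-4c\int_0^{y_2}y^4dy-\int_{y_2}^{|y_1|}y\,Q(-y)\,dy<0 .$$

The case $c<0$ follows by $y\to-y$. So $c=0$ is necessary.

It is also sufficient. For $c=0$ write $y_0=y_2=-y_1$ and $\kappa=y_0^2+2a$, so that $Q=3(y_0^2-y^2)(y^2+\kappa)$. The equation for $\gamma$ in (20) is $[Q(y\gamma'-\gamma)]'=36y^3w$. Integrating from $y_0$ gives

$$y\gamma'-\gamma=-\frac{2y^4+(2y_0^2+3a)(y^2+y_0^2)}{y^2+\kappa}.$$

Its even solution is smooth on all of $M_6$:

$$\gamma=\frac{y_0^2(2y_0^2+3a)}{\kappa}-2y^2+\frac{2(y_0^2+a)^2}{\kappa^{3/2}}\,y\arctan\frac y{\sqrt\kappa}.\tag{23}$$

Equations (20), (22) and (23) give **a smooth $z=2$ solution with electric flux for $c=0$ and all $a_1,a_2>0$.** This is the family for which [6] reported that none exists.

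We now show that $f$ is strictly positive. Put $\delta=y_0^2-y^2\ge0$. We use $s\arctan s\ge s^2/(1+s^2)$ and $\kappa+y^2\le2(y_0^2+a)$ in (23) to get

$$\gamma\ge\frac{y_0^2(2y_0^2+3a)-y^2(y_0^2+3a)}{\kappa}\ge\delta .$$

Also $3y_0^2\kappa=a_1a_2\le a^2$, so $y_0^2\le a/6$. This bounds the warp factor:

$$v^2=4y^2+Q/w\le4y^2+3\kappa\delta/a\le4y^2+7\delta .$$

Finally $256y^4/v^2+\frac94v^2\ge48y^2$. Inserting these three bounds in (20),

$$f\ge48y^2-2v^2+\tfrac{51}2\delta-\tfrac{49}2y^2\ge\tfrac{31}2y^2+\tfrac{23}2\delta\ge\tfrac{23}2y_0^2>0 .$$

The purely magnetic solutions of [6] have an $f$ that changes sign. The instability found in [3] relies on a region with $f<0$, and that mechanism is absent here.

### Fibred null circle

For $\nu=0$, a globally defined $u$ in (17) is constant and gives nothing. However, $u$ need only exist locally, provided $U$ and $dC$ extend smoothly. Then $C$ is a connection for the $x^-$ circle, as in [7].

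Let $\mathcal K_i$ be local Kähler potentials with $d^c\mathcal K_i=P_i$, and take $u=u_0(y)+n_1\mathcal K_1+n_2\mathcal K_2$ with constants $n_i$. Since $L\mathcal K_i=-3v^2/(a_i-y^2)$, the equation $Lu=0$ integrates to

$$R\equiv Qu_0'=R_0-3(n_1a_2+n_2a_1)y+(n_1+n_2)y^3 .$$

Then (17) gives

$$\begin{gathered}C=C_\psi D\psi+n_1P_1+n_2P_2,\qquad C_\psi=-\frac{2yR}{3\Pi},\\ \varphi=\frac Rw,\qquad f=\frac{R^2}{w\Pi},\qquad b=\varphi Y-\tfrac12d(\varphi k)+y\,dC .\end{gathered}\tag{24}$$

The curvature is $dC=C_\psi'\,dy\wedge D\psi+\sum_i(C_\psi+n_i)\mathrm{vol}_i$. It is smooth at the poles $y=y_1,y_2$, because $dy\wedge D\psi$ is. So are $b$, $\varphi$ and $f$. By appendix B these solutions have six supersymmetries.

The linear map $(R_0,n_1,n_2)\mapsto[dC]\in H^2(M_6,\mathbb R)\cong\mathbb R^3$ is an isomorphism. To see this, suppose $dC$ is exact. Its periods over the spheres at the two poles vanish, so $n_1=n_2\equiv n$ and $C_\psi(y_j)=-n$. Since $\Pi=4y^2w$ at the poles, $6nyw-R$ vanishes at both $y_1$ and $y_2$. But its derivative is $12nw$, and $w>0$. Hence $n=0$, and then $R_0=0$.

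Thus **every integral class in $H^2(M_6)$ is the class of the $x^-$ circle in a smooth $z=2$ solution with six supersymmetries, for all regular $a_1,a_2,c$.**

The same holds over any positively curved $KE_4$. One sets $n_1=n_2$ and adds to $u$ a local potential for a primitive harmonic $(1,1)$-form, which is annihilated by $L$. These forms and the Ricci form span $H^2(KE_4)$.

When $a_1=a_2$ and $n_1=-n_2$, (24) is the solution of [8], and setting $R_0=0$ gives that of [7]. The classification in [8] assumes this fibration and a $\mathbb Z_2$ exchanging the spheres, so the other solutions do not conflict with it. The construction of [7] needs a primitive harmonic two-form on the base, whereas ours also covers $\mathbb{CP}^2$.

## 6 Discussion

We have shown that Schrödinger solutions with electric flux exist on every compact supersymmetric $AdS_5\times M_6$ background of M-theory. Section 3 produced a supersymmetric tower from the scalar spectrum. Section 4 reflected it to a second tower, which always contains a $z=2$ mode. Section 5 solved the $S^2\times S^2$ and $KE_4$ cases explicitly.

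A scalar eigenfunction describes a spin-two operator of dimension $\Delta=2+\sqrt{\mu+4}$. Our two towers correspond to vectors of dimension $z+3=\Delta\pm1$, as expected in a long graviton multiplet. The derivations do not use this interpretation.

Some questions remain. We have not classified all invariant $z=2$ solutions, and for $c\ne0$ we have excluded only the mode (18) taken on its own. We do not claim supersymmetry for the reflected tower. Positivity of $f$ removes one known instability, but it does not prove stability.

## A Equations of motion

We use the conventions of [5, 14]:

$$R_{MN}=\tfrac1{12}\big(G_{MPQR}G_N{}^{PQR}-\tfrac1{12}g_{MN}G_{PQRS}G^{PQRS}\big),\qquad d*_{11}G+\tfrac12G\wedge G=0 .$$

Write the metric (6) as $-2e^+e^-+ds^2(X_9)$, where $X_9$ consists of $x^1,x^2$ and $X_7$, and

$$e^+=e^Adx^+,\qquad e^-=e^A\big(dx^--\mathcal A+\tfrac12h\,dx^+\big).$$

Put $W_9=W+d\Phi\wedge dx^1\wedge dx^2$ and $\mathsf j=e^{2A}dx^1\wedge dx^2$. We label $x^1,x^2$ so that $\mathrm{vol}_{11}=e^-\wedge e^+\wedge\mathsf j\wedge\mathrm{vol}_7$.

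The Bianchi identity is automatic. The dual flux is

$$*_{11}G=e^-\wedge e^+\wedge*_9G_0+dx^+\wedge*_9W_9 .$$

After using the background equation, the flux equation is

$$d*_9W_9+e^{2A}F\wedge*_9G_0=W_9\wedge G_0 .$$

Its components with and without $dx^1\wedge dx^2$ are (8) and (9).

Under boosts of $x^\pm$, the fields $F$ and $W_9$ have weight one and $h$ has weight two. So only the $+i$ and $++$ frame components of the Einstein equation differ from those of the background [9]. With indices and derivatives on $X_9$, they are

$$R_{+i}=\tfrac12e^{-3A}\nabla^j(e^{4A}F_{ij})=\tfrac1{12}e^{-A}(G_0)_{ijkl}W_9^{jkl},$$

$$R_{++}=\tfrac12e^{-2A}\nabla^j(e^{2A}\nabla_jh)+\tfrac12e^{2A}|F|^2=\tfrac12e^{-2A}|W_9|^2 .$$

Reducing to $X_7$ gives (7) and (10).

## B Killing spinors

Forms act on spinors by Clifford multiplication, and $\Gamma_{01\cdots10}=1$. The Killing spinor operator is $D_M=\nabla_M+\frac1{24}(3G\Gamma_M-\Gamma_MG)$.

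**The background spinors.** The four Poincaré Killing spinors are independent of $x^\mu$ and are $SU(3)$ singlets. On singlets, $\mathsf i=J/3$ obeys $\mathsf i^2=-1$. For a one-form $\alpha$ and a $(1,1)$-form $\sigma$ along the slices,

$$\alpha^c\epsilon=\alpha\,\mathsf i\epsilon,\qquad(\alpha\wedge J)\epsilon=2\alpha\,\mathsf i\epsilon,\qquad\sigma\epsilon=(\Lambda\sigma)\,\mathsf i\epsilon,\qquad \mathrm{vol}_7\,\epsilon=-K\mathsf i\epsilon .\tag{25}$$

The forms $T_2,T_3$ in (4) annihilate singlets, and $*G_0=G_0\mathrm{vol}_7$ as Clifford elements. Hence

$$(*G_0)\epsilon=6\,dA\,\mathsf i\epsilon,\qquad G_0\epsilon=-6\,dA\,K\epsilon .\tag{26}$$

Along $\mathbb R^{1,3}$ the background operator is $D^0_\mu=\partial_\mu+\frac12\Gamma_\mu(dA+\frac16G_0)$. Since $dA\neq0$, the Killing spinors obey $K\epsilon=\epsilon$.

Two of them are kinematical, with $\Gamma^+\epsilon=0$. The other two are dynamical, with $\Gamma_+\epsilon=0$. Our orientation gives $\mathsf j\epsilon=-\mathsf i\epsilon$ on the first pair and $\mathsf j\epsilon=\mathsf i\epsilon$ on the second.

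**The deformed operator.** Put $\mathcal F=e^AF$ and $\mathcal W=e^{-A}W_9$. The only change in the structure equations is the term $-\mathcal F+\frac12dh\wedge e^+$ in $de^-$. On spinors independent of $x^\pm$, it follows that $D_-=D^0_-$ and

$$\begin{aligned}D_i-D^0_i&=\Gamma^+\big[-\tfrac14i_i\mathcal F+\tfrac1{24}(3\mathcal W\Gamma_i+\Gamma_i\mathcal W)\big],\\ D_+-D^0_+&=-\tfrac14\mathcal F-\tfrac14\Gamma^+dh-\tfrac1{24}(3\Gamma^+\Gamma_++\Gamma_+\Gamma^+)\mathcal W .\end{aligned}\tag{27}$$

For the solution (14), define $q=e^{3A}p$, $\tau=e^A\sigma$ and $\pi=e^{3A}dp=\pi_6+\pi_0K$. Then $h=q^2$, $dq=\pi+3q\,dA$ and $\Lambda\tau=-\pi_0$. Also

$$\mathcal F=\tau+K\wedge\pi^c,\qquad\mathcal W=q(*G_0+6\,dA\wedge\mathsf j)+Z,\qquad Z=\pi\wedge(J+\mathsf j)+K\wedge\tau .$$

On any background Poincaré spinor, (25) and (26) give

$$\mathcal F\epsilon=-\pi\,\mathsf i\epsilon,\qquad Z\epsilon=\pi(2\mathsf i+\mathsf j)\epsilon,\qquad \mathcal W\epsilon=6q\,dA(\mathsf i+\mathsf j)\epsilon+Z\epsilon .\tag{28}$$

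**Kinematical spinors.** For these, (27) reduces to the single condition $(\mathcal F+\mathcal W)\epsilon=0$. It holds by (28), since $\mathsf j\epsilon=-\mathsf i\epsilon$.

**Dynamical spinors.** For a dynamical background spinor $\epsilon$, we show that

$$\hat\epsilon=\epsilon+\Gamma^+\eta,\qquad\eta=-\tfrac12q\,\mathsf j\epsilon$$

is Killing. The equation $D_-\hat\epsilon=0$ is immediate from $(\Gamma^+)^2=0$.

For the $+$ component, (26)–(28) give

$$\begin{aligned}D^0_+\Gamma^+\eta&=q\,dA\,\mathsf j\epsilon,\\ (D_+-D_+^0)\epsilon&=-q\,dA\,\mathsf j\epsilon-\tfrac14\Gamma^+dh\,\epsilon,\\ (D_+-D_+^0)\Gamma^+\eta&=-\tfrac14\Gamma^+(\mathcal F-\mathcal W)\eta=\tfrac14\Gamma^+dh\,\epsilon .\end{aligned}$$

These sum to zero.

For the $i$ components, $\mathsf j\epsilon$ is again a background Killing spinor, and $\Gamma^+$ anticommutes with the flux term in $D_i^0$. So it suffices to show that

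$$\Big[-\tfrac12\partial_iq+\tfrac q{24}(3G_0\Gamma_i-\Gamma_iG_0)\Big]\mathsf j\epsilon+\Big[-\tfrac14i_i\mathcal F+\tfrac1{24}(3\mathcal W\Gamma_i+\Gamma_i\mathcal W)\Big]\epsilon=0 .$$

Along $x^1$ or $x^2$, the left side is

$$\tfrac1{24}\Gamma_i\big[q(2G_0\mathsf j-2*G_0+24\,dA\,\mathsf j)-2(Z-\pi\mathsf j)+4\pi\mathsf j\big]\epsilon ,$$

which vanishes by (26) and (28).

Along $X_7$ we have $(*G_0)\Gamma_i\epsilon=-G_0\Gamma_i\mathsf j\epsilon$. The terms proportional to $q$ then sum to

$$q\big[\tfrac34(\Gamma_i\,dA+dA\,\Gamma_i)-\tfrac32\partial_iA\big]\mathsf j\epsilon=0 .$$

Using $3Z\Gamma_i+\Gamma_iZ=6\,i_iZ-2\Gamma_iZ$, the remaining terms vanish if

$$(i_iZ-i_i\mathcal F)\epsilon=(2\pi_i+\Gamma_i\pi)\,\mathsf j\epsilon .$$

By (25), both sides equal $(3\pi_0-\pi_6)\mathsf j\epsilon$ for the direction $K$. For a direction along the slice, both equal $(4\pi_i-\pi_6\Gamma_i+\pi_0\Gamma_i)\mathsf j\epsilon$. This completes the four Killing spinors.

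**The case $z=2$.** Two more spinors follow from the special conformal generator $\mathcal C$, as in [4, 7]. Together with $\partial_+$ and the dilatation $\mathcal D$, it generates an $sl(2,\mathbb R)$ that acts on Killing spinors by the Lie derivative.

All four spinors above are annihilated by $\mathcal L_{\partial_+}$. The vector bilinear of a non-zero $\hat\epsilon$ has a constant non-zero $x^+$ component, so it does not commute with $\mathcal D$. Therefore

$$\mathcal L_{\partial_+}\mathcal L_{\mathcal C}\hat\epsilon\ \propto\ \mathcal L_{\mathcal D}\hat\epsilon\ \ne\ 0 .$$

The two spinors $\mathcal L_{\mathcal C}\hat\epsilon$ are thus independent of each other and of the first four, giving six.

## References

[1] D. T. Son, arXiv:0804.3972; K. Balasubramanian and J. McGreevy, arXiv:0804.4053.

[2] C. P. Herzog, M. Rangamani and S. F. Ross, arXiv:0807.1099; J. Maldacena, D. Martelli and Y. Tachikawa, arXiv:0807.1100; A. Adams, K. Balasubramanian and J. McGreevy, arXiv:0807.1111.

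[3] S. A. Hartnoll and K. Yoshida, arXiv:0810.0298.

[4] A. Donos and J. P. Gauntlett, arXiv:0901.0818, 0905.1098 and 0907.1761.

[5] J. P. Gauntlett, D. Martelli, J. Sparks and D. Waldram, hep-th/0402153.

[6] E. Ó Colgáin and H. Yavartanoo, arXiv:0904.0588.

[7] H. Ooguri and C.-S. Park, arXiv:0905.1954.

[8] J. Jeong, H.-C. Kim, S. Lee, E. Ó Colgáin and H. Yavartanoo, arXiv:0911.5281.

[9] P. Kraus and E. Perlmutter, arXiv:1102.1727.

[10] M. Hai and A. R. Kamal, arXiv:2612.49191.

[11] R. Bhattacharya, A. Katyal and O. Varela, arXiv:2607.25952 and 2610.13938.

[12] B. Brinne, A. Fayyazuddin, T. Z. Husain and D. J. Smith, hep-th/0012194.

[13] O. Lunin and J. Maldacena, hep-th/0502086.

[14] J. P. Gauntlett and S. Pakis, hep-th/0212008.
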